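\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]

\newcommand{\D}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcut}{\mathrm{d}_{\square}}

\begin{document}

\title{On pattern-avoiding permutons and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garbe, Hladk\'y, Kun and Pek\'arkov\'a showed that if a permuton avoids a pattern of order $k$, then almost every fiber of its disintegration consists of at most $k-1$ atoms, and that $k-1$ is best possible. We derive this bound from the pigeonhole principle, in the way one shows that a monotone function has countably many jumps. The argument gives more: all but countably many vertical lines meet the support of the permuton in at most $k-1$ points. Its first step also leads to a short proof of the permutation removal lemma.
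\end{abstract}

\section{Introduction}\label{sec:intro}
This paper gives a simpler proof of the structure theorem for pattern-avoiding permutons. Let $\mathbb{S}(n)$ denote the set of permutations of $[n]=\{1,\dots,n\}$, and fix $A\in\mathbb{S}(k)$, which we call a \emph{pattern} of order $k$. A \emph{copy} of $A$ is a $k$-tuple of points $(x_1,y_1),\dots,(x_k,y_k)$ in the plane such that
\begin{equation}\label{eq:copy}
x_1<\dots<x_k\qquad\text{and}\qquad y_i<y_j\ \text{ whenever }A(i)<A(j)\;.
\end{equation}
For $\pi\in\mathbb{S}(n)$, the \emph{density} $t(A,\pi)$ is the fraction of $k$-element subsets of $\{(i,\pi(i))\mid i\in[n]\}$ that form a copy of $A$. If there is no copy, then $\pi$ is \emph{$A$-avoiding}.

Limits of permutations were introduced by Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HKMRS}. Following Kr\'al' and Pikhurko~\cite{KP}, we represent them by \emph{permutons}, the Borel probability measures on $[0,1]^2$ both of whose marginals equal the Lebesgue measure $\lambda$. Let $S_A\subset([0,1]^2)^k$ be the set of copies of $A$ in the unit square. For a permuton $\Gamma$ we put $t(A,\Gamma)\coloneqq k!\,\Gamma^{\otimes k}(S_A)$, and we call $\Gamma$ \emph{$A$-avoiding} if this number is zero.\footnote{Tuples with a repeated $y$-coordinate form a $\Gamma^{\otimes k}$-nullset, so $t(A,\Gamma)$ does not depend on how ties are treated in~\eqref{eq:copy}.}

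For $E\subset[0,1]^2$, write $E_x\coloneqq\{y\mid(x,y)\in E\}$. A \emph{disintegration} of $\Gamma$ is a family $\{\Gamma_x\}_{x\in[0,1]}$ of finite Borel measures on $[0,1]$, called \emph{fibers}, which depend measurably on $x$ and satisfy
\begin{equation}\label{eq:dis}
\Gamma(E)=\int_0^1\Gamma_x(E_x)\,\D\lambda(x)\qquad\text{for all Borel }E\subset[0,1]^2\;.
\end{equation}
As in~\cite{GHKP}, a measure concentrated on at most $\ell$ points is an \emph{$\le\ell$-molecule}. It is an \emph{$\ell$-molecule} if, in addition, fewer points do not suffice.

The following theorem is due to Garbe, Hladk\'y, Kun and Pek\'arkov\'a.\footnote{No permuton avoids the pattern of order $1$, which is why we take $k\ge2$.}

\begin{thm}[{\cite[Theorem~1.1]{GHKP}}]\label{thm:main}
Let $k\ge2$ and $A\in\mathbb{S}(k)$. In every disintegration of an $A$-avoiding permuton, almost every fiber is a $\le(k-1)$-molecule.

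Moreover, there is an $A$-avoiding permuton for which almost every fiber is a $(k-1)$-molecule.
\end{thm}

A finite counterpart was obtained earlier by Cooper~\cite[Theorem~3]{Cooper} from a regularity lemma. The only previous proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{GHKP}. It selects $k$ horizontal strips and a set of positive measure of fibers that give mass to all of them. It then applies Lebesgue's density theorem to this set, builds a $k\times k$ grid of boxes around a density point, and bounds $t(A,\Gamma)$ from below by a product of integrals.

We discard the measure at the outset and keep only its support. A single copy of $A$ in the support is already a contradiction, so $k$ individual vertical lines can replace the set of positive measure. The density theorem, the grid and the integral estimate all disappear, and no set of fibers has to be shown measurable. The conclusion is also stronger, as we obtain that
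\begin{quote}
\emph{all but countably many vertical lines meet the support of an $A$-avoiding permuton in at most $k-1$ points.}
\end{quote}

The ingredients are old. Choosing the entries of a pattern from $k$ separated strips is common to~\cite{Cooper} and~\cite{GHKP}, and the latter also reduces to countably many choices of strips. Our pigeonhole step is an infinite version of the count of `wide blocks' by Marcus and Tardos~\cite{MT}. For $k=2$ it is the textbook argument that places a rational number in each jump of a monotone function. Looking for patterns in the support of a permuton is standard, see for example~\cite{BDFKM,CDN}. For the second half of the theorem we use the example from~\cite{GHKP}. We write down its fibers directly and condense the inductive verification given there, but claim no new idea in that part.

\subsection{The removal lemma as an application}
Working with the support also simplifies the application given in~\cite{GHKP}, the permutation removal lemma.

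\begin{thm}\label{thm:removal}
For every pattern $A$ and every $\eps>0$ there is $\delta>0$ with the following property. Whenever $\pi\in\mathbb{S}(n)$ has $t(A,\pi)<\delta$, some $A$-avoiding $\tilde\pi\in\mathbb{S}(n)$ satisfies $\sum_{i=1}^n|\pi(i)-\tilde\pi(i)|<\eps n^2$.
\end{thm}

This result is due to Klimo\v sov\'a and Kr\'al'~\cite{KK}, and Fox and Wei~\cite{FW1,FW2} obtained polynomial bounds. In~\cite{GHKP} it is deduced from Theorem~\ref{thm:main} with the help of Lusin's theorem and the L\'evy--Prokhorov metric. Our proof uses none of these three. Like the one in~\cite{GHKP}, it gives no bound on $\delta$.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The support}
Open subsets of the square are understood in the relative topology. The \emph{support} $F$ of a permuton $\Gamma$ is the closed set of those points of $[0,1]^2$ all of whose open neighbourhoods have positive measure. Its complement is the union of the $\Gamma$-null members of a countable base of the topology. Hence
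\begin{equation}\label{eq:support}
\Gamma([0,1]^2\setminus F)=0\;.
\end{equation}
The proof of Theorem~\ref{thm:main} needs no other preparation.

\subsection{Limits of permutations}
The following is used only for Theorem~\ref{thm:removal}. Given $\pi\in\mathbb{S}(n)$, write $C_i\coloneqq(\frac{i-1}{n},\frac in)$, and let $\Psi_\pi$ be the permuton that spreads mass $1/n$ uniformly over each square $C_i\times C_{\pi(i)}$. The \emph{rectangular distance} $\dcut(\Gamma,\Gamma')$ is the supremum of $|\Gamma(I\times J)-\Gamma'(I\times J)|$ over all intervals $I,J\subset[0,1]$.

\begin{thm}[\cite{HKMRS}]\label{thm:compact}
Every sequence of permutations whose orders tend to infinity has a subsequence $(\pi_r)_r$ for which there is a permuton $\Gamma$ with $\dcut(\Psi_{\pi_r},\Gamma)\to0$ and $t(A,\pi_r)\to t(A,\Gamma)$ for every pattern $A$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

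\subsection{Proof of the upper bound}\label{ssec:upper}
Let $F$ be the support of an $A$-avoiding permuton $\Gamma$. Then $F$ contains no copy $(p_1,\dots,p_k)$ of $A$. Otherwise $S_A$, which is open by~\eqref{eq:copy}, would contain a product of open neighbourhoods of the points $p_i$, and so would have positive measure.

For each $x$ with $|F_x|\ge k$, choose $y_1(x),\dots,y_k(x)\in F_x$ and rational numbers $q_1,\dots,q_{k-1}$ with
\[
y_1(x)<q_1<y_2(x)<q_2<\dots<q_{k-1}<y_k(x)\;,
\]
and give $x$ the label $(q_1,\dots,q_{k-1})$. If $x_1<\dots<x_k$ had the same label, then the points $\bigl(x_i,y_{A(i)}(x_i)\bigr)$ would form a copy of $A$ in $F$, since $A(i)<A(j)$ implies $y_{A(i)}(x_i)<q_{A(i)}<y_{A(j)}(x_j)$. So each of the countably many labels is used at most $k-1$ times, and therefore $|F_x|\le k-1$ for all but countably many $x$.

By~\eqref{eq:dis} and~\eqref{eq:support}, almost every fiber $\Gamma_x$ is concentrated on $F_x$. Hence almost every fiber is a $\le(k-1)$-molecule.\qed

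\subsection{Optimality}\label{ssec:optimal}
For $j\in[k-1]$ and $x\in[0,1]$, let
\[
f_j(x)\coloneqq
\begin{cases}
(j-1+x)/(k-1)&\text{if }A^{-1}(j+1)<A^{-1}(j)\;,\\
(j-x)/(k-1)&\text{otherwise}\;.
\end{cases}
\]
Define $\Gamma$ by~\eqref{eq:dis}, where $\Gamma_x\coloneqq\frac1{k-1}\sum_{j=1}^{k-1}\mathsf{Dirac}_{f_j(x)}$. Since $f_j$ maps $(0,1)$ affinely onto $(\frac{j-1}{k-1},\frac{j}{k-1})$, the measure $\Gamma$ is a permuton, and $\Gamma_x$ is a $(k-1)$-molecule for $0<x<1$. All the mass lies on the segments $L_j\coloneqq\{(x,f_j(x))\mid 0<x<1\}$, each of which lies entirely below the next. It suffices to show that their union contains no copy of $A$.

Suppose that it contains one, with points $p_1,\dots,p_k$ listed from bottom to top. Thus $p_j$ is the $A^{-1}(j)$th point from the left. Take the least $j\in[k-1]$ such that $p_{j+1}\in L_1\cup\dots\cup L_j$; the value $j=k-1$ has this property. By minimality $p_j\notin L_1\cup\dots\cup L_{j-1}$, and as $p_j$ is below $p_{j+1}$, both points lie on $L_j$. But we made $f_j$ increasing if the higher point $p_{j+1}$ is to the left of $p_j$, and decreasing if it is to the right. This is a contradiction.\qed

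\section{Proof of Theorem~\ref{thm:removal}}\label{sec:removal}
The plan comes from~\cite{GHKP}: pass to an $A$-avoiding limit $\Gamma$, and move the points of $\pi$ into its support while keeping each in its own column. We cut the square into a bounded number of horizontal strips. A point can stay in its strip provided that its column meets this strip in a set of positive $\Gamma$-measure, and we show that few points fail this test.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Suppose that the theorem fails for $A\in\mathbb{S}(k)$ and $\eps>0$. Then there are permutations $\pi_r\in\mathbb{S}(n_r)$ with $t(A,\pi_r)\to0$, none of which admits a suitable $\tilde\pi$. In particular none is $A$-avoiding, so $t(A,\pi_r)\ge1/\binom{n_r}{k}$ and $n_r\to\infty$. By Theorem~\ref{thm:compact} we may assume that $\dcut(\Psi_{\pi_r},\Gamma)\to0$ for an $A$-avoiding permuton $\Gamma$. As we saw in Section~\ref{ssec:upper}, its support $F$ contains no copy of $A$.

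Fix an integer $m>2/\eps$. For $j\in[m]$ put $J_j\coloneqq(\frac{j-1}{m},\frac jm]$, and let $O_j$ be the union of all open intervals $I\subset(0,1)$ with rational endpoints and $\Gamma(I\times J_j)=0$. The set $N\coloneqq\bigcup_{j\in[m]}O_j\times J_j$ is $\Gamma$-null. Hence
\[
\Psi_{\pi_r}(N)\le\sum_{j\in[m]}\ \sum_{I\text{ component of }O_j}\min\{\lambda(I),\dcut(\Psi_{\pi_r},\Gamma)\}\;,
\]
and the right-hand side tends to $0$ by dominated convergence.

Write $\pi=\pi_r$ and $n=n_r$, and define $j(i)$ by $\pi(i)/n\in J_{j(i)}$. Call $i\in[n]$ \emph{bad} if $\Gamma(C_i\times J_{j(i)})=0$, and \emph{good} otherwise. If $i$ is bad, then $C_i\subset O_{j(i)}$. So $C_i\times C_{\pi(i)}\subset N$ unless $C_{\pi(i)}$ contains a multiple of $1/m$, which happens for fewer than $m$ indices $i$. The number $b$ of bad indices therefore satisfies
\[
b\le m+n\,\Psi_\pi(N)=o(n)\qquad\text{as }r\to\infty\;.
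\]

For $i=1,\dots,n$ in turn, choose a point $(x_i,y_i)\in F$ with $y_i\notin\{y_1,\dots,y_{i-1}\}$. Take it from $C_i\times J_{j(i)}$ if $i$ is good, and from $C_i\times[0,1]$ if $i$ is bad. This is possible because these rectangles have positive $\Gamma$-measure, whereas horizontal lines and the complement of $F$ are $\Gamma$-null. Let $\tilde\pi(i)$ be the rank of $y_i$ among $y_1,\dots,y_n$. As all the points lie in $F$, the permutation $\tilde\pi$ is $A$-avoiding.

The difference $|\pi(i)-\tilde\pi(i)|$ is at most the number of $i'$ for which $\pi$ and $\tilde\pi$ order the pair $i,i'$ differently. Two good indices with $j(i)\ne j(i')$ are ordered alike. So the difference is at most $n/m+b$ for good $i$, and it is at most $n$ for bad $i$. For large $r$ we get
\[
\sum_{i=1}^n|\pi(i)-\tilde\pi(i)|\le\frac{n^2}{m}+2bn<\eps n^2\;,
\]
contrary to the choice of $\pi_r$.
\end{proof}

\section{Discussion}\label{sec:discussion}

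\subsection{Arbitrary planar sets}
The labelling argument in Section~\ref{ssec:upper} uses nothing about $F$ except the absence of a copy of $A$. Thus any subset of the plane without a copy of $A\in\mathbb{S}(k)$, measurable or not, meets all but countably many vertical lines in at most $k-1$ points.

\subsection{The exceptional lines}
Even for supports of permutons, `countably many' cannot be replaced by `finitely many'. For $A=(321)$, the permuton of Section~\ref{ssec:optimal} lies on the graphs of $x/2$ and $(1+x)/2$. Place versions of it, scaled by $\frac12,\frac14,\frac18,\dots$, in consecutive squares along the diagonal. A decreasing triple cannot use the interiors of two different squares, so the resulting permuton is $A$-avoiding. However, the vertical line between any two consecutive squares meets the support in three points: the common corner of the squares, and the midpoints of their two sides on that line.

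\begin{thebibliography}{99}

\bibitem{BDFKM}
T.~Budzinski, V.~Dubach, V.~F\'eray, M.~S.~Kammoun and M.~Ma\"ida.
Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations.
arXiv:2604.23751, 2026.

\bibitem{Cooper}
J.~N.~Cooper.
A permutation regularity lemma.
\emph{Electron. J. Combin.}, 13:R22, 2006.

\bibitem{CDN}
G.~Crudele, P.~Dukes and J.~A.~Noel.
Six permutation patterns force quasirandomness.
arXiv:2303.04776, 2023.

\bibitem{FW1}
J.~Fox and F.~Wei.
Permutation property testing under different metrics with low query complexity.
In \emph{Proceedings of the 28th ACM-SIAM Symposium on Discrete Algorithms}, 2017.

\bibitem{FW2}
J.~Fox and F.~Wei.
Fast property testing and metrics for permutations.
\emph{Combin. Probab. Comput.}, 27:539--579, 2018.

\bibitem{GHKP}
F.~Garbe, J.~Hladk\'y, G.~Kun and K.~Pek\'arkov\'a.
On pattern-avoiding permutons.
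\emph{Random Structures Algorithms}, 2024. doi:10.1002/rsa.21208, arXiv:2208.12712.

\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio.
Limits of permutation sequences.
\emph{J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem{KK}
T.~Klimo\v sov\'a and D.~Kr\'al'.
Hereditary properties of permutations are strongly testable.
In \emph{Proceedings of the 25th ACM-SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{KP}
D.~Kr\'al' and O.~Pikhurko.
Quasirandom permutations are characterized by 4-point densities.
\emph{Geom. Funct. Anal.}, 23:570--579, 2013.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107:153--160, 2004.

\end{thebibliography}

\end{document}
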